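# A two-dimensional soliton gas without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional (2D) saturable nonlinear Schrödinger equation, the standard model of a photorefractive photon fluid, supports a soliton gas. We consider a dilute random ensemble of fast solitons, in a limit where both the number of solitons and the number of collisions per soliton diverge. With probability tending to one, no soliton is lost or created, and the total power of the deviation from free soliton motion vanishes. We derive the kinetic equation and the intensity statistics of this gas. For solitons that stay a distance $L$ apart, we show that their number is conserved for a time exponentially large in $L$. The proofs rest on an almost conserved, Galilean-invariant number of quasiparticles and require no spectral hypothesis.

---

A soliton gas (SG) is a large random ensemble of solitons that keep their identity through repeated collisions [1,2]. Its theory is built on integrability, and so are the available limit theorems for random solitons [3]. The same holds for the recent kinetic theories in two dimensions, which describe line solitons of the Kadomtsev–Petviashvili equation [4,5].

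Dieli, Pierangeli, DelRe, and Conti [6] observed that a 2D dam break in a photorefractive crystal produces localized solitons whose number stays constant, although the model is not integrable and allows fusion. They asked whether a SG can be defined in such a system. Existing stability theorems do not settle this. Those valid for all times concern solitons that move apart without colliding [7,8]. Infinite soliton trains have been constructed as special solutions with prescribed asymptotics [9]. The closest result is due to Abou Salem, Fröhlich, and Sigal [10]. They control a fixed number of solitons colliding at relative speed $V$ up to times of order $\log V$, and slow solitons at distance $L$ up to times $L^{\epsilon}$, $\epsilon<1$.

In this Letter, we answer the question of Ref. [6] affirmatively in the dilute regime. For the saturable model, we extend the two time scales of Ref. [10] to a power of $V$ and to an exponential in $L$, and we let the number of solitons diverge. To our knowledge, this is the first rigorous construction of a collisional SG for a non-integrable wave equation in two dimensions. All proofs are in the Supplementary Material.

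At fixed exposure, the model of Ref. [6] has index change $\delta n=-n_1/(1+I/I_s)$, with $n_1>0$. We measure the propagation distance $t$, called time below, in units of $n_0/(kn_1)$, transverse lengths in units of $k^{-1}\sqrt{n_0/n_1}$, and intensity in units of $I_s$. After removing a uniform phase rotation,

$$
i\partial_tu+\tfrac12\Delta u+f(u)=0,\qquad f(u)=\frac{|u|^2u}{1+|u|^2},\qquad x\in\mathbb R^2. \tag{1}
$$

We write $\|\cdot\|$ for the $L^2$ norm, whose square is the optical power. Since $f$ is globally Lipschitz, Eq. (1) is globally well posed in $L^2$.

For each $\omega\in(0,1)$ there is a positive radial ground state solving $-\frac12\Delta Q_\omega+\omega Q_\omega=f(Q_\omega)$. We show that it always satisfies the Vakhitov–Kolokolov slope condition [11]. We fix a compact interval $\Omega\subset(0,1)$ and take solitons with $\omega_j\in\Omega$:

$$
R_j=e^{i(v_j\cdot x-|v_j|^2t/2+\omega_jt+\theta_j)}\,Q_{\omega_j}(x-x_j(t)),\qquad x_j(t)=x_j+v_jt. \tag{2}
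$$

Their free superposition is $R=\sum_{j=1}^NR_j$.

We call a family of random solutions a *soliton gas* on $[0,T]$ if $N\to\infty$ and $\sup_{t\le T}\|u-R\|\to0$ in probability. The gas is *collisional* if the mean number of collisions per soliton diverges. The error in this definition is not divided by $N$. Each soliton carries a power bounded away from zero, so the definition excludes the loss or creation of even one soliton.

To construct such a gas, let $\nu$ be a probability law for $(X,p,\omega)\in\mathbb R^2\times\mathbb R^2\times\Omega$. We assume that its $(X,p)$ marginal has a bounded density supported in $|X|,|p|\le1$. For a large speed $V$, set

$$
T=\lfloor V^{1/100}\rfloor,\qquad \Lambda=VT,\qquad N=\lfloor VT^2\rfloor. \tag{3}
$$

We draw $N$ independent samples from $\nu$ and put $x_j=\Lambda X_j$ and $v_j=Vp_j$.

**Theorem 1.** *For large $V$, the following holds with probability at least $1-C/\log^2V$. For every choice of phases, every solution of Eq. (1) with $\|u(0)-R(0)\|\le V^{-1/15}$ satisfies*

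$$
\sup_{0\le t\le T}\|u(t)-R(t)\|\le V^{-1/25}. \tag{4}
$$

The density is of order $1/V$, so the cloud is of order $T$ mean free paths wide. For uniformly distributed $X$ and $p$, the mean number of solitons passing within unit distance of a given one lies between $cT$ and $CT$. These are collisions with overlapping cores. Moreover, $T$ is much longer than the diffraction time of one soliton, so a linear beam of the same width would have spread completely.

In the experiment [6], the solitons propagate almost parallel to each other. The next result covers the dilute version of that situation.

**Theorem 2.** *There is $b>0$ such that the following holds for large $L$. Let $N,T\le e^{bL}$ be integers, and suppose that $|x_j(t)-x_k(t)|>L$ for $j\ne k$ and $0\le t\le T$. If $\|u(0)-R(0)\|\le e^{-6bL}$, then $\|u(t)-R(t)\|\le e^{-3bL}$ on $[0,T]$.*

The frequencies in $\Omega$ and the phases are arbitrary, and the velocities may all vanish. An exponentially long plateau in the soliton number therefore requires no integrability.

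Both theorems follow from one deterministic estimate. Fix an integer $T\ge1$ and a radius $\ell\ge1$, and let $B_j(t)$ be the disc of radius $\ell$ around $x_j(t)$. Soliton $j$ is *colliding* at time $t$ if another center lies within distance $2\ell$, and *free* otherwise. Let $E(t)$ be the union of the colliding discs, and set

$$
E_n=\{(t,x):n\le t\le n+1,\ x\in E(t)\},\qquad 0\le n<T.
$$

Three numbers describe the collisions:

- $m$ is the largest number of discs covering one point during $[0,T]$.
- $\sigma=\sum_n|E_n|^{1/2}$ measures their space-time volume.
- $\delta\in(0,1/3]$ is any number such that, for all $n$ and $\phi\in L^2$,

$$
\|e^{it\Delta/2}\phi\|_{L^2(E_n)}\le\delta\|\phi\|. \tag{5}
$$

**Theorem 3.** *There are constants $a,c,C>0$, depending only on the family $\{Q_\omega\}_{\omega\in\Omega}$, with the following property. Set*

$$
h=\|u(0)-R(0)\|+m\sigma\delta\log(1/\delta)+TN^2e^{-a\ell}.
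$$

*If $mT^3\delta^2+m^2T^5h\le c$, then*

$$
\sup_{0\le t\le T}\|u(t)-R(t)\|\le CmT^2h. \tag{6}
$$

The important feature is the polynomial dependence on $T$. A direct $L^2$ estimate loses a factor $e^{CT}$, which limits it to logarithmic times. The linearized energy of a single soliton does not grow, but it depends on the frequency and velocity of that soliton even far from its core. The energies of different solitons therefore cannot simply be joined.

We use instead the number of Bogoliubov quasiparticles [12]. We show that it equals the power of the perturbation plus an exponentially localized term. Its far-field part is the same for every soliton, so the localized terms can be added. Collisions change the resulting functional only through the field on the sets $E_n$, which Eq. (5) controls.

Theorem 1 also determines the statistics of the gas. Let $\nu_s$ be the law of $(X+sp,p,\omega)$. It is the solution of the kinetic equation

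$$
\partial_s\nu_s+p\cdot\nabla_X\nu_s=0,\qquad \nu_0=\nu. \tag{7}
$$

Let $\varphi$ be bounded and Lipschitz, and let $\Phi$ be Lipschitz with $\Phi(0)=0$. For each $s\in[0,1]$, the solutions of Theorem 1 satisfy, in probability,

$$
\frac1N\int\varphi\Big(\frac x\Lambda\Big)\Phi\big(|u(sT,x)|^2\big)\,dx\ \longrightarrow\ \int\varphi(X)\Big[\int\Phi\big(Q_\omega^2(y)\big)dy\Big]d\nu_s. \tag{8}
$$

Thus $\nu_s$ is the density of states of the field. No collision term and no velocity correction appear on this scale, despite the diverging number of collisions. The limiting intensity distribution vanishes above the largest soliton peak, so it differs from the exponential law measured in Ref. [6].

In conclusion, a multi-dimensional SG can be defined without integrability, and it exists in the saturable model of a photon fluid. The results are asymptotic, and we have not optimized the exponents. They do not describe the formation of solitons from a box-shaped beam, nor the dense state of the experiment. Those regimes remain open, as do longer times on which inelastic effects may accumulate.

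---

# Supplementary Material

We treat $L^2(\mathbb R^2;\mathbb C)$ as a real Hilbert space with $\langle\phi,\psi\rangle=\mathrm{Re}\int\bar\phi\psi$. We write $J=-i$ and $U(t)=e^{it\Delta/2}$. The real derivatives $Df$ and $D^2f$ are bounded, and $Df(u)=O(|u|^2)$ near zero. Constants may depend on the family of profiles and, in probabilistic statements, on $\nu$.

## Soliton profiles and slope condition

Let $0<\omega<1$ and $H(q)=\int_0^q(f(r)-\omega r)\,dr$. By Ref. [13], there is a positive, radially decreasing, exponentially decaying solution $Q$ that minimizes $\int|\nabla q|^2$ among nonzero real $q\in H^1$ with $\int H(q)=0$.

Put $g=Q^2/(1+Q^2)$, a strictly decreasing function of $r=|x|$ with values in $(0,1)$. The operator $\mathcal L=-\frac12\Delta+\omega-Df(Q)$ acts on real and imaginary parts, respectively, as

$$
L_+=L_--2g(1-g),\qquad L_-=-\tfrac12\Delta+\omega-g.
$$

Since $L_-Q=0$ and $Q>0$, we have $L_-\ge0$, with kernel spanned by $Q$. Direct computation gives

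$$
L_+Q=-2g(1-g)Q,\qquad L_+(x\cdot\nabla Q)=2(g-\omega)Q. \tag{S1}
$$

Minimality under one constraint makes $L_+$ nonnegative on a hyperplane, while $\langle L_+Q,Q\rangle<0$. Hence $L_+$ has exactly one negative eigenvalue.

**Lemma 1.** *The kernel of $L_+$ is spanned by $\partial_1Q,\partial_2Q$. The radial solution $w\in H^2$ of $L_+w=-Q$ satisfies $\langle Q,w\rangle>0$.*

The proof uses sign counting in the tradition of Ref. [14].

*Proof.* In angular momentum one, $-Q'>0$ is a zero mode and hence the lowest state. Higher angular momenta are strictly positive. It remains to study radial functions.

Let $\eta$ be the radial solution of $L_+\eta=0$ on $r>0$ that decays at infinity. It has exactly one zero. If it had none, $L_+$ would be nonnegative on $C_c^\infty(\mathbb R^2\setminus\{0\})$, which is dense in $H^1$. If it had zeros $r_1<r_2$, its restrictions to $(r_1,r_2)$ and $(r_2,\infty)$ would span a plane on which the form of $L_+$ vanishes. A nonzero vector of this plane orthogonal to the negative eigenfunction would be a zero mode vanishing near the origin, which is impossible.

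Normalize $\eta>0$ near the origin. Its singularity there is at most logarithmic, so $L_+\eta$ is $\lambda$ times the Dirac mass, with $\lambda\ge0$. A radial zero mode exists only if $\lambda=0$. Set $n_k=\int g^k\eta Q$. Pairing Eq. (S1) with $\eta$ gives

$$
n_2-n_1=\tfrac12\lambda Q(0),\qquad n_1=\omega n_0.
$$

Let $g_*$ be the value of $g$ at the zero of $\eta$. Since $(g-g_*)\eta\ge0$,

$$
0<\int(1-g)(g-g_*)\eta Q=-\tfrac12\lambda Q(0)-g_*(1-\omega)n_0,
$$

$$
0<\int g(g-g_*)\eta Q=\tfrac12\lambda Q(0)+(1-g_*)\omega n_0.
$$

The first inequality gives $n_0<0$, and the second then gives $\lambda>0$. Thus there is no radial zero mode, and $w$ exists. Moreover, $\lambda w(0)=\int\eta L_+w=-n_0>0$.

The form of $L_+$ is negative on the restriction of $w$ to any component of $\{w>0\}$. There is therefore only one component, and it contains the origin. If it is the whole plane, we are done. Otherwise it is a disc, and $(g-g_0)w\ge0$, where $g_0$ is the value of $g$ on its boundary.

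Set $M_k=\int g^kwQ$. Pairing Eq. (S1) with $w$ gives

$$
M_1-M_2=\tfrac12\|Q\|^2=M_1-\omega M_0.
$$

Hence $M_2=\omega M_0$, and

$$
0\le\int g(g-g_0)wQ=(1-g_0)\omega M_0-\tfrac12g_0\|Q\|^2.
$$

This proves $M_0>0$. ∎

By the implicit function theorem, $Q$ lies on a smooth local branch $Q_\omega$, with $w=\partial_\omega Q_\omega$. The spectral properties above persist along the branch, because the relevant eigenvalues are isolated and the zero modes are fixed by symmetry.

We cover $\Omega$ by finitely many compact intervals carrying such branches, and take the profiles in Eq. (2) from them. All constants below are then uniform in $\omega$. By the usual comparison argument, $Q$, $\nabla Q$, and $w$ decay exponentially at every rate below $\sqrt{2\omega}$.

## Quasiparticle number of a single soliton

Fix $a=\frac12\sqrt{2\min\Omega}$. We call an operator $K$, or its quadratic form, *localized* if $\|e^{a|x|}Ke^{a|x|}\|\le C$. The linearized flow around $Q$ has generator $A=J\mathcal L$.

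**Lemma 2.** *For each $T\ge1$ there are a symmetric operator $K$ and a quadratic form $r$, both localized uniformly in $T$, such that $q(\phi)=\|\phi\|^2+\langle\phi,K\phi\rangle$ satisfies*

$$
q(\phi)\ge cT^{-2}\|\phi\|^2,\qquad r(\phi)\le T^{-1}q(\phi), \tag{S2}
$$

$$
2\langle(1+K)\phi,A\phi\rangle=r(\phi)\quad\text{for }\phi\in H^2. \tag{S3}
$$

*Proof.* We first separate the symmetry modes. Define

$$
e_0=iQ,\qquad \tilde e_0=w,\qquad e_k=\partial_kQ,\qquad\tilde e_k=-ix_kQ\quad(k=1,2).
$$

They satisfy $Ae_k=0$ and $A\tilde e_k=e_k$ for $k=0,1,2$. Up to antisymmetry, their only nonzero symplectic products are

$$
\langle ie_0,\tilde e_0\rangle=-\langle Q,w\rangle,\qquad\langle ie_k,\tilde e_k\rangle=\tfrac12\|Q\|^2\quad(k=1,2).
$$

By Lemma 1, there is a symplectic projection onto their span,

$$
P_0\phi=\sum_{k=0}^2\big(\beta_k(\phi)e_k+\alpha_k(\phi)\tilde e_k\big).
$$

It is localized and commutes with $A$. Its complement $P=1-P_0$ satisfies $JP^*=PJ$.

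On the range of $P$ we have Weinstein's coercivity estimate [15], $\langle\mathcal L\phi,\phi\rangle\ge c\|\phi\|_{H^1}^2$. Indeed, $Q^\perp$ is the $L_+$-orthogonal complement of the negative direction $w$. So the form of $L_+$ is nonnegative there and vanishes only on $\ker L_+$. On the range of $P$ we have $\mathrm{Re}\,\phi\perp Q,x_kQ$ and $\mathrm{Im}\,\phi\perp w$, which excludes the kernels of $L_\pm$. Coercivity follows because the essential spectrum starts at $\omega>0$.

Now set

$$
\tilde{\mathcal L}=P^*\mathcal LP+P_0^*P_0=\mathcal L_0-W,\qquad\mathcal L_0=-\tfrac12\Delta+\omega.
$$

This operator is coercive on all of $H^1$. The operator $W$ is localized, since it equals $Df(Q)$ plus a finite-rank operator built from the modes above. Also, $\tilde A=J\tilde{\mathcal L}$ satisfies $\tilde AP=AP$.

For real $\tau$, let

$$
G_\tau=(\tilde{\mathcal L}+\tau J)^{-1},\qquad G^0_\tau=(\mathcal L_0+\tau J)^{-1}.
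$$

Since $J$ is antisymmetric, the Lax–Milgram theorem bounds both from $L^2$ to $H^1$, uniformly in $\tau$. We define the quasiparticle number by

$$
\mathfrak n(\phi)=\frac1\pi\int_{\mathbb R}\langle\tilde{\mathcal L}G_\tau J\phi,G_\tau J\phi\rangle\,d\tau=\frac1\pi\int_{\mathbb R}\langle J\phi,G_\tau J\phi\rangle\,d\tau. \tag{S4}
$$

With $\mathcal L_0$ and $G^0_\tau$ in place of $\tilde{\mathcal L}$ and $G_\tau$, this expression equals $\|\phi\|^2$. This follows from Plancherel's theorem and $\int\lambda(\lambda^2+\tau^2)^{-1}d\tau=\pi$ for $\lambda>0$. We need three properties of $\mathfrak n$.

*(i) The form $\mathfrak n(\phi)-\|\phi\|^2$ is localized.* The resolvent identity gives

$$
G_\tau-G^0_\tau=G^0_\tau(W+WG_\tau W)G^0_\tau.
$$

The convolution kernel of $G_\tau^0$ is $\pi^{-1}\mathrm K_0(\zeta|x|)$, where $\mathrm K_0$ is the modified Bessel function and $\zeta^2=2(\omega-i\tau)$. We have $|\mathrm K_0(z)|\le\mathrm K_0(\mathrm{Re}\,z)$ and $(\mathrm{Re}\,\zeta)^2\ge\max(2\omega,|\tau|)$. Young's inequality yields

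$$
\|e^{\pm a|x|}G_\tau^0e^{\mp a|x|}\|\le C(1+|\tau|)^{-1}.
$$

Therefore $\|e^{a|x|}(G_\tau-G_\tau^0)e^{a|x|}\|\le C(1+|\tau|)^{-2}$, which is integrable.

*(ii) $\mathfrak n(\phi)\ge c\|\phi\|^2$.* The identity $G^0_\tau=G_\tau-G^0_\tau WG_\tau$ implies $\|G^0_\tau\psi\|_{H^1}\le C\|G_\tau\psi\|_{H^1}$. By coercivity, the first integrand in Eq. (S4) dominates a fixed multiple of its free counterpart.

*(iii) The polarized form satisfies $\mathfrak n(\phi,\tilde A\phi)=0$ for $\phi\in H^2$.* The operator $G_\tau J=-(\tilde A-\tau)^{-1}$ commutes with $\tilde A$. With $\psi=G_\tau J\phi$, the polarized integrand is $\langle\tilde{\mathcal L}\psi,J\tilde{\mathcal L}\psi\rangle=0$.

Finally, define

$$
q(\phi)=\mathfrak n(P\phi)+|\alpha(\phi)|^2+T^{-2}|\beta(\phi)|^2,\qquad r(\phi)=2T^{-2}\alpha(\phi)\cdot\beta(\phi).
$$

Property (i) gives the localization of $K$. Property (ii) and the Cauchy–Schwarz inequality give Eq. (S2). Property (iii), together with $\alpha(A\phi)=0$ and $\beta(A\phi)=\alpha(\phi)$, gives Eq. (S3). ∎

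## Stability of the soliton ensemble

We prove Theorem 3. The error $\varepsilon=u-R$ solves

$$
\partial_t\varepsilon=\tfrac i2\Delta\varepsilon+iF,\qquad F=f(u)-\sum_jf(R_j).
$$

We abbreviate

$$
y(t)=\|\varepsilon(t)\|,\qquad z(t)=\|\varepsilon(t)\|_{L^2(E(t))},\qquad\mu=N^2e^{-a\ell}.
$$

Taking $c\le1$, we have $T\mu\le h\le1$.

*Step 1: the forcing.* Let $\chi_j$ be the indicator of $B_j(t)$. Set $R_j^\circ=\chi_jR_j$ and $R^\circ=\sum_jR_j^\circ$. Since $R_j-R_j^\circ=O(e^{-a\ell})$ in $L^2\cap L^\infty$,

$$
F=S+Df(R^\circ)\varepsilon+\mathcal N+O_{L^2}(Ne^{-a\ell}), \tag{S5}
$$

where $S=f(R^\circ)-\sum_jf(R_j^\circ)$ and $|\mathcal N|\le C|\varepsilon|^2$.

A free disc meets no other disc. Thus $S$ and $Df(R^\circ)-\sum_jDf(R_j^\circ)$ are supported in $E(t)$, and both are bounded by $Cm$. The Lipschitz bound on $f$ also gives

$$
\|F-S\|\le C(y+\mu),\qquad\|F\|\le C(N+y). \tag{S6}
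$$

*Step 2: unit time intervals.* Let $I_n=[n,n+1]$ and $D(t)=\int_n^tU(t-s)S(s)\,ds$. Put

$$
S_n=\|S\|_{L^2(E_n)}\le Cm|E_n|^{1/2}.
$$

The dual of Eq. (5), applied to time truncations of $S$, gives $\sup_{I_n}\|D\|\le\delta S_n$. We claim that also

$$
\|D\|_{L^2(E_n)}\le C\delta^2\log(1/\delta)S_n,\qquad\|D\|_{L^4(I_n\times\mathbb R^2)}\le C\delta\log(1/\delta)S_n. \tag{S7}
$$

To see this, bisect $I_n$ repeatedly, $k=\lceil2\log_2(1/\delta)\rceil$ times. The triangle $s<t$ splits into $k$ generations of squares and $2^k$ diagonal triangles.

Within one generation, the squares have disjoint $s$ ranges and disjoint $t$ ranges. On each square we combine the dual of Eq. (5) either with Eq. (5) or with the Strichartz estimate $\|U(t)\phi\|_{L^4_{t,x}}\le C\|\phi\|$ [16]. Each generation then contributes at most $\delta^2S_n$ and $C\delta S_n$ to the two norms. By the Minkowski and Cauchy–Schwarz inequalities, the diagonal triangles contribute at most $2^{-k}S_n$ and $C2^{-k/2}S_n$. This proves Eq. (S7).

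Let $Y_n=\max_{I_n}y$. Duhamel's formula, Eq. (S6), and Gronwall's inequality in both time directions give

$$
Y_n\le C\big(\min_{I_n}y+h\big). \tag{S8}
$$

Applying Eq. (S7) to the source $S$, and Minkowski's inequality to $F-S$, we also obtain

$$
\|z\|_{L^2(I_n)}\le C\delta(Y_n+h),\qquad\|\varepsilon\|_{L^4(I_n\times\mathbb R^2)}\le C(Y_n+h). \tag{S9}
$$

*Step 3: the global functional.* Let $\Gamma_j(t)$ be the unitary translation and phase multiplication that sends $Q_{\omega_j}$ to $R_j(t)$ in Eq. (2). Let $K_j,q_j,r_j$ be the objects of Lemma 2 transported by $\Gamma_j(t)$. Define

$$
\mathcal Q(t)=\|\varepsilon\|^2+\sum_j\langle\varepsilon,K_j\varepsilon\rangle.
$$

By Galilean and gauge covariance, $\phi=\Gamma_j^{-1}\varepsilon$ solves

$$
\partial_t\phi=A\phi+i\Gamma_j^{-1}\big(F-Df(R_j)\varepsilon\big).
$$

Using Eq. (S3) and $\langle\phi,A\phi\rangle=\langle\phi,iDf(Q)\phi\rangle$, we find

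$$
\mathcal Q'=\sum_jr_j(\varepsilon)+2\Big\langle\varepsilon,i\Big(F-\sum_jDf(R_j)\varepsilon\Big)\Big\rangle+2\sum_j\big\langle K_j\varepsilon,i(F-Df(R_j)\varepsilon)\big\rangle. \tag{S10}
$$

No derivative of $\varepsilon$ and no factor $v_j$ occurs on the right. The integrated identity therefore extends from smooth data and forcing to $L^2$ solutions by approximation.

Localization gives $K_j=\chi_jK_j\chi_j+O(e^{-a\ell})$ in operator norm, and likewise for $r_j$. Let $\mathcal O$ be the complement of the free discs, and put

$$
\mathcal P=\sum_{j\ \mathrm{free}}q_j(\chi_j\varepsilon)+\|\varepsilon\|^2_{L^2(\mathcal O)}.
$$

We have $\sum_{j\ \mathrm{colliding}}\|\chi_j\varepsilon\|^2\le mz^2$. Hence Eq. (S2) implies

$$
\mathcal P\ge cT^{-2}y^2,\qquad|\mathcal Q-\mathcal P|\le C(mz^2+\mu y^2), \tag{S11}
$$

$$
\sum_jr_j(\varepsilon)\le T^{-1}\mathcal Q+C(mz^2+\mu y^2).
$$

In the last two terms of Eq. (S10), replace $K_j$ by $\chi_jK_j\chi_j$, replace $R_j$ by $R_j^\circ$, and insert Eq. (S5). By Eq. (S6), all tails together cost at most $C\mu(y+y^2)$.

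On a free disc $B_j$, both $S$ and $Df(R^\circ)-Df(R_j^\circ)$ vanish. The terms containing these quantities therefore involve only the colliding discs. The Cauchy–Schwarz inequality and $\sum_j\chi_j\le m$ now give

$$
\mathcal Q'\le\frac{\mathcal Q}T+C\Big[mz^2+m^2|E(t)|^{1/2}z+my\|\varepsilon\|_{L^4_x}^2+\mu(y+y^2)\Big]. \tag{S12}
$$

*Step 4: closing the estimate.* Set $Z_n=h+\max_{k\le n}Y_k$. We have $\mathcal Q(0)\le Cmh^2$, $m\sigma\delta\le h$, and $T\mu\le h\le Z_n$. Multiply Eq. (S12) by $e^{-t/T}$, integrate, and use Eq. (S9). For $t\le n+1\le T$,

$$
\mathcal Q(t)\le Cm\big[hZ_n+T(\delta^2+Z_n)Z_n^2\big].
$$

The functional $\mathcal Q$ need not be positive during collisions, so we average it in time. Integrating Eq. (S11) over $I_k$, for $k\le n$, yields

$$
cT^{-2}\min_{I_k}y^2\le\sup_{I_k}\mathcal Q+C(m\delta^2+\mu)Z_n^2.
$$

We combine the last two bounds with Eq. (S8) and divide by $Z_n$:

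$$
Z_n\le C_1mT^2h+C_1mT^3(\delta^2+Z_n)Z_n. \tag{S13}
$$

With $Z_{-1}=h$, Eq. (S8) also gives $Z_n\le C_2Z_{n-1}$. We may take $C_1\ge1$.

Suppose that $Z_{n-1}\le2C_1mT^2h$, which holds for $n=0$. Then

$$
C_1mT^3(\delta^2+Z_n)\le C_1mT^3\delta^2+2C_1^2C_2m^2T^5h\le\tfrac12,
$$

provided the constant $c$ in Theorem 3 is small enough. Equation (S13) gives $Z_n\le2C_1mT^2h$. Induction up to $n=T-1$ proves Theorem 3. ∎

## Collision set of the random gas

We prove Theorem 1. Choose

$$
\ell=\log^2V,\qquad d=V^{1/2},\qquad v_*=V^{9/10},\qquad\kappa=V^{6/5}.
$$

A pair is *slow* if its relative speed is at most $v_*$, and *fast* otherwise. Its *collision time* is the length of the interval of $t\in[0,T]$ on which its centers are within $2\ell$.

**Lemma 3.** *With probability at least $1-C/\ell$, all of the following hold.*

*(a) At every $t\in[0,T]$, every disc of radius $10d$ contains at most $\ell$ centers.*

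*(b) The collision times of all pairs sum to at most $\ell^3T^3$.*

*(c) The collision times of slow pairs sum to at most $\ell^3T^3V^{-1/5}$.*

*(d) At most $\ell^2VT^3$ pairs collide.*

*Proof.* Free motion preserves phase-space volume. Thus $(x_j(t),v_j)$ has density at most $C\Lambda^{-2}V^{-2}$, and $x_j(t)$ has density at most $C\Lambda^{-2}$.

At a fixed time, the number of centers in a fixed disc of radius $20d$ is binomial, with mean at most $CNd^2/\Lambda^2\le C$. It exceeds $\ell$ with probability at most $(C/\ell)^{\ell}$, which is smaller than any power of $1/V$. All centers stay in $|x|\le2\Lambda$. A union bound over a grid of spatial mesh $d$ and time mesh $d/V$ gives (a).

At a fixed time, a given pair collides with probability at most $C\ell^2/\Lambda^2$. Requiring it to be slow adds a factor $(v_*/V)^2=V^{-1/5}$ to this bound. Since $N^2/\Lambda^2\le T^2$, Markov's inequality gives (b) and (c).

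For fixed $x_j,v_j,v_k$, the initial positions $x_k$ that lead to a collision fill an area at most $C\ell\Lambda$. The expected number of colliding pairs is thus at most $CN^2\ell/\Lambda\le C\ell VT^3$. Markov's inequality gives (d). ∎

On this event, (a) and (b) imply

$$
m\le\ell,\qquad\sigma\le\Big(T\sum_n|E_n|\Big)^{1/2}\le C\ell^{5/2}T^2. \tag{S14}
$$

**Lemma 4.** *On the same event, Eq. (5) holds with $\delta^2=C\ell^3T^3V^{-1/5}$.*

*Proof.* The set $E_n$ is the union of the collision regions of the individual pairs. By (c) and unitarity, the slow pairs contribute at most $\ell^3T^3V^{-1/5}\|\phi\|^2$ to $\iint_{E_n}|U(t)\phi|^2$.

For the fast pairs we split $\phi$ in frequency. Let $\Pi$ be the Fourier multiplier $\psi(\xi/\kappa)$, where $0\le\psi\le1$ is smooth, equals one on $|\xi|\le1$, and vanishes on $|\xi|\ge2$.

*High frequencies.* The collision region of a pair $(j,k)$ lies in the tube $|x-x_j(t)|\le3\ell$. In the frame of soliton $j$, the spectrum of $(1-\Pi)\phi$ lies in $|\xi|\ge\kappa/2$. Split it into two parts, with $|\xi_1|\ge\kappa/4$ and $|\xi_2|\ge\kappa/4$ respectively. The local smoothing estimate [17] states that

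$$
\sup_{x_1}\iint|U(t)\phi|^2\,dx_2\,dt\le C\int\frac{|\hat\phi(\xi)|^2}{|\xi_1|}\,d\xi,
$$

and likewise with the coordinates exchanged. Each tube therefore contributes at most $C\ell\kappa^{-1}\|\phi\|^2$. By (d), the total is at most $C\ell^3T^3V^{-1/5}\|\phi\|^2$.

*Low frequencies.* Divide $I_n$ into at most $2\kappa/d$ steps of length at most $d/\kappa$. Tile the plane by squares $\mathcal D$ of side $d$, and let $\mathcal D^*$ be the $4d$-neighborhood of $\mathcal D$.

For $|s|\le d/\kappa$ and $|x|\ge4d$, repeated integration by parts bounds the kernel of $U(s)\Pi$ by $C_k\kappa^2(\kappa|x|)^{-k}$, for every $k$. Hence, throughout a step starting at $t_0$,

$$
\|U(t)\Pi\phi\|^2_{L^2(\mathcal D)}\le2\|U(t_0)\phi\|^2_{L^2(\mathcal D^*)}+CV^{-10}\|\phi\|^2.
$$

If the collision region of a pair meets $\mathcal D$ during the step, both solitons are within $10d$ of the center of $\mathcal D$ at time $t_0$. By (a), there are at most $\ell^2$ such pairs. A fast pair has collision time at most $4\ell/v_*$. Thus fast collisions meet $\mathcal D$ for a total time at most $4\ell^3/v_*$ during the step.

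Only $O(VT^2)$ squares are relevant, and the sets $\mathcal D^*$ have bounded overlap. Summing over squares and steps bounds the low-frequency contribution by

$$
\frac{C\ell^3\kappa}{v_*d}\|\phi\|^2=C\ell^3V^{-1/5}\|\phi\|^2.
$$

Adding the three contributions proves the lemma. ∎

The tail $TN^2e^{-a\ell}$ is smaller than any power of $1/V$. Equation (S14) and Lemma 4 give

$$
h\le V^{-1/15}+\ell^CT^{7/2}V^{-1/10}\le2\ell^CV^{-0.065}.
$$

It follows that $m^2T^5h\le\ell^CV^{-0.015}$ and $mT^3\delta^2\le\ell^CV^{-0.14}$. Both tend to zero, so Theorem 3 applies. It bounds the error by $\ell^CV^{-0.045}\le V^{-1/25}$, which proves Theorem 1. ∎

We also verify the collision count stated for uniform $X$ and $p$. With probability bounded below, $|X_1|\le1/4$ and $|v_1-v_2|\ge V/2$. The segment $x_1+t(v_1-v_2)$, $0\le t\le T/4$, then has length at least $\Lambda/8$ and lies in $|x|\le3\Lambda/4$. The point $x_2$ is within unit distance of it with probability at least $c/\Lambda$. Summing over partners gives at least $cN/\Lambda\ge c'T$ encounters on average. The area bound used for (d) gives the upper bound $CT$.

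## Separated solitons and few-soliton collisions

For Theorem 2, take $\ell=L/2$ and $b=a/18$. No soliton is ever colliding, so $m=1$ and $\sigma=0$, and we may choose $\delta=e^{-2bL}$. Then $h\le2e^{-6bL}$ and

$$
T^3\delta^2+T^5h\le3e^{-bL}.
$$

Theorem 3 bounds the error by $Ce^{-4bL}\le e^{-3bL}$ for large $L$. ∎

For comparison with Ref. [10], fix $N$, assume that all relative speeds are at least $V$, and take $\ell=\log^2V$. Each pair collides during a single interval of length at most $4\ell/V$. Unitarity allows $\delta^2=C\ell/V$, and $\sigma\le C(\ell^3/V)^{1/2}$.

If $\|u(0)-R(0)\|\le1/V$, then $h\le\ell^C/V$. For any fixed $0<\gamma<1/5$ and large $V$, Theorem 3 gives

$$
\|u(t)-R(t)\|\le V^{-3/5}\qquad\text{for }0\le t\le V^{\gamma}.
$$

For initial errors of order $V^{-1/2}$, as allowed in Ref. [10], the same argument gives an error at most $V^{-3/10}$ for $\gamma<1/10$.

## Intensity statistics

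We prove Eq. (8), working on the event of Lemma 3 at time $t=sT$. We have $\|R^\circ\|^2\le CmN$ and $\|u-R^\circ\|=o(1)$. Hence

$$
\int\big|\Phi(|u|^2)-\Phi(|R^\circ|^2)\big|\le C\|u-R^\circ\|\big(\|u\|+\|R^\circ\|\big)=o(N).
$$

The expected number of colliding solitons at this time is at most $C\ell^2T^2$. Their discs contribute at most $Cm$ per soliton, so their total contribution is $o(N)$ in probability.

Since $\ell\to\infty$ and $\ell/\Lambda\to0$, each free disc contributes

$$
\varphi(X_j+sp_j)\int\Phi(Q_{\omega_j}^2)\,dy+o(1),
$$

uniformly in $j$. Adding the corresponding terms for the colliding solitons changes the sum by $o(N)$ in probability. The resulting $N$ leading terms are bounded, independent, and identically distributed. The law of large numbers gives Eq. (8). ∎
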